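\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cla}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{pro}{Problem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Sharp bounds on the number of unit distance cycles in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cycles of length $k$ can the unit distance graph of $n$ points in $\R^3$ contain? Denote the maximum by $c_k(n)$. Although the maximum number of edges of such a graph is unknown, we determine $c_k(n)$ asymptotically for every even $k\ge 4$, and up to a constant factor for every odd $k\ge 71$. For $k=4$ the answer is exact: $c_4(n)=(n^2+3n-22)/2$ for large $n$, with a unique extremal configuration. For even $k\ge6$ we have $c_k(n)=(1+o(1))(2n/k)^{k/2}$, and for odd $k\ge 71$ we have $c_k(n)=\Theta(n^{k/2-1/6})$.
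\end{abstract}

\section{Introduction}

The \emph{unit distance graph} of a finite set $P\subset\R^d$ has vertex set $P$, and two points are adjacent if their distance is $1$. Erd\H os asked for the largest number $u_d(n)$ of edges of such a graph on $n$ vertices. For $d=2$ and $d=3$ even the exponent of $n$ is unknown. In space, Erd\H os \cite{Er} showed that $u_3(n)=\Omega(n^{4/3}\log\log n)$, and Zahl \cite{Za19} proved that for every $\eps>0$
\begin{equation}\label{zahl}
u_3(n)=O\left(n^{295/197+\eps}\right)=O\left(n^{3/2-1/394+\eps}\right).
\end{equation}

Counting larger subgraphs can be easier than counting edges. Palsson, Senger and Sheffer \cite{PSS} initiated the study of paths, and found the order of magnitude for paths with two edges. For longer paths in space the following is known.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{paths}
For fixed $k\ge2$, the unit distance graph of $n$ points in $\R^3$ contains at most $n^{k/2+1}(\log n)^{O(1)}$ paths with $k$ edges. For even $k$ the exponent of $n$ cannot be lowered.
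\end{thm}

Frankl and Woodruff \cite{FW} took up the question for cycles. They obtained almost sharp bounds for most cycle lengths when the points lie on a sphere of radius $1/\sqrt2$, and they also counted $3$-regular graphs in $\R^3$. We consider cycles for arbitrary point sets in space. Let $c_k(n)$ be the maximum number of cycles of length $k$ in the unit distance graph of $n$ points in $\R^3$. Cycles are counted as subgraphs, and need not be induced. Thus $c_4(n)$ is the maximum number of unit rhombi, skew ones included.

Deleting an edge of the cycle and applying Theorem~\ref{paths} bounds $c_k(n)$ by $n^{(k+1)/2+o(1)}$. The difficulty lies in making use of the deleted edge. Two points of $\R^3$ have a whole circle of common neighbours, so a path may be closed in many ways.

Our first two results solve the problem for even $k$.

\begin{thm}\label{four}
For all sufficiently large $n$ we have
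\[c_4(n)=\frac{n^2+3n-22}{2},\]
and the extremal point set is unique up to congruence.
\end{thm}

The extremal set is the vertex set of $n-3$ regular tetrahedra that wind around a common edge, consecutive ones sharing a face.

\begin{thm}\label{even}
There is an absolute constant $c>0$ such that for every fixed even $k\ge6$ we have
\[c_k(n)=\left(\frac{2n}{k}\right)^{k/2}+O\left(n^{k/2-c}\right).\]
\end{thm}

Both answers are familiar from planar graphs. Hakimi and Schmeichel \cite{HS} proved that $(n^2+3n-22)/2$ is the maximum number of $4$-cycles in a planar graph on $n$ vertices. For even $k\ge 6$ the planar maximum is $(1+o(1))(2n/k)^{k/2}$, as conjectured by Cox and Martin \cite{CM} and proved by Lv, Gy\H ori, He, Salia, Tompkins and Zhu \cite{Lv}. Unit distance graphs in $\R^3$ can have more than $n^{4/3}$ edges, but asymptotically this does not help them to contain more even cycles.

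For odd cycles the exponent is different.

\begin{thm}\label{odd}
For every fixed odd $k\ge5$ we have
\[c_k(n)=\Omega\left(n^{k/2-1/6}\right)\quad\text{and}\quad c_k(n)=O\left(n^{k/2-1/6}+n^{k/2-(k-4)/398}\right).\]
In particular, $c_k(n)=\Theta\left(n^{k/2-1/6}\right)$ for every odd $k\ge71$.
\end{thm}

A gap remains for odd $k$ between $5$ and $69$. We say nothing about $k=3$, which is a case of the congruent triangle problem; see Agarwal and Sharir \cite{AS}.

All three upper bounds rest on Proposition~\ref{saving}: if no point has more than $n^{4/5}$ neighbours, then there are only $O(n^{2-c})$ closed walks of length $4$. To prove it, we partition space and apply the Cauchy--Schwarz inequality along the circle of common neighbours of each pair. This step adapts an idea from the additive energy estimates of Cushman, Demeter and Wu \cite{CDW} and of Jing and Wu \cite{JW}. It gives a recursion whose natural exponent is exactly $2$. We get below $2$ by deleting the points of high degree and using \eqref{zahl} at every level of the recursion.

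For $d\ge4$ the problem is of a different nature. Lenz's pair of orthogonal circles realises every complete bipartite graph with unit edges, so for even $k$ the maximum is $\Theta(n^k)$.

\section{Preliminaries}

Implicit constants may depend on $k$ and $\eps$. We write $S(p)$ for the unit sphere centred at $p$, and call the points of $S(p)$ the \emph{neighbours} of $p$. Two distinct unit spheres meet in a circle or in at most one point. A circle lies on at most two unit spheres, and three distinct points have at most two common neighbours.

For finite $X,Y\subset\R^3$, not necessarily disjoint, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $|x-y|=1$. Kaplan, Matou\v sek, Safernov\'a and Sharir \cite{KMSS} and Zahl \cite{Za13} proved that
\begin{equation}\label{spheres}
e(X,Y)=O\left((|X||Y|)^{3/4}+|X|+|Y|\right).
\end{equation}
We also need two planar bounds. By Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW}, the number of incidences between $m$ points and $\ell$ circles in the plane is
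\begin{equation}\label{circles}
O\left(m^{3/5}\ell^{4/5}+m+\ell\right).
\end{equation}
By Fox, Pach, Sheffer, Suk and Zahl \cite[Theorem 1.1]{FPSSZ}, if a $K_{3,3}$-free bipartite graph between $m$ points of $\R^2$ and $\ell$ points of $\R^2$ is defined by a semi-algebraic relation of bounded complexity, then its number of edges is
\begin{equation}\label{semialg}
O\left((m\ell)^{2/3}+m+\ell\right).
\end{equation}

\begin{lem}\label{basic}
Let $N\ge1$, and let $X,Y\subset\R^3$ have at most $N$ points each.
\begin{itemize}
\item[(i)] If every point of $X$ has at least $N^{3/4}$ neighbours in $Y$, then $e(X,Y)=O(N)$.
\item[(ii)] If $X\subset S(a)$ for some point $a$, and every point of $Y$ has at most $N^{4/5}$ neighbours in $X$, then
\[\sum_{y\in Y}|X\cap S(y)|^2=O\left(|X|N^{4/5}+N\right).\]
\item[(iii)] If $X\subset S(a)$ and $Y\subset S(b)$ for some points $a,b$, then
\[e(X,Y)=O\left((|X||Y|)^{2/3}+|X|+|Y|\right).\]
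\end{itemize}
\end{lem}

\begin{proof}
(i) Put $e=e(X,Y)$. Since $|X|\le eN^{-3/4}$, the bound \eqref{spheres} gives $e=O(e^{3/4}N^{3/16}+N)$. Hence $e=O(N)$.

(ii) Put $m=|X|$. If $a\in Y$, then its term is at most $mN^{4/5}$. Every other $y$ with at least two neighbours in $X$ defines a circle $S(y)\cap S(a)$, and these circles are distinct. Project $S(a)$ stereographically from a generic point. By \eqref{circles}, if $t$ exceeds an absolute constant, then $O(m^3/t^5+m/t)$ of the circles contain at least $t$ points of $X$. Thus the remaining terms add up to
\[O\bigg(N+\sum_t\Big(\min\big\{Nt^2,m^3/t^3\big\}+mt\Big)\bigg)=O\left(N+m^{6/5}N^{3/5}+mN^{4/5}\right),\]
where $t$ runs over the powers of $2$ between $1$ and $N^{4/5}$. As $m\le N$, the middle term is at most the last one.

(iii) Parametrise both spheres by stereographic projection from generic points, and apply \eqref{semialg}.
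\end{proof}

For a non-zero polynomial $f$ on $\R^3$, let $Z(f)$ be its zero set. The \emph{cells} of $f$ are the connected components of $\R^3\setminus Z(f)$. A polynomial of degree at most $D\ge 1$ has $O(D^3)$ cells. Applying Guth's partitioning theorem for varieties once to points and once to spheres, and multiplying the two polynomials, gives the following.

\begin{thm}[Guth \cite{Gu}]\label{guth}
For any finite $P,Q\subset\R^3$ and any real $r\ge1$ there is a non-zero polynomial of degree $O(r)$, each cell of which contains at most $|P|/r^3$ points of $P$ and meets at most $|Q|/r$ of the spheres $S(q)$, $q\in Q$.
\end{thm}

The constant in Theorem~\ref{even} comes from an inequality for weighted graphs.

\begin{thm}[Lv, Gy\H ori, He, Salia, Tompkins and Zhu {\cite[Theorem 2]{Lv}}]\label{weights}
Let $s\ge3$, and let $w$ be a non-negative weight function on the edges of a finite complete graph, with total weight at most $n$. Then
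\[\sum_C\prod_{e\in E(C)}w(e)\le (n/s)^s,\]
where $C$ runs over the cycles of length $s$.
\end{thm}

For a real matrix $M$, let $\|M\|$ be its operator norm and $\|M\|_F$ its Frobenius norm. The latter is at most the sum of the absolute values of the entries. We use the standard inequalities $\|M\|\le\|M\|_F$, $\|MM'\|_F\le\|M\|\|M'\|_F$, and
\begin{equation}\label{trace}
|\tr(M_1\cdots M_t)|\le\|M_1\|_F\cdots\|M_t\|_F\qquad\text{for }t\ge2.
\end{equation}

\section{Lower bounds}\label{lower}

We start with $k=4$. Put $g(n)=(n^2+3n-22)/2$. The next lemma gives the construction, and will also be used for the upper bound.

\begin{lem}\label{onecircle}
Let $n\ge6$, and let $P$ consist of two points $a,b$ and a set $X$ of $n-2$ points on the circle $S(a)\cap S(b)$. Then $P$ spans at most $g(n)$ cycles of length $4$. Up to congruence, exactly one such set attains this bound.
\end{lem}

\begin{proof}
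The unit distance graph of $X$ has maximum degree at most $2$. Suppose that it has $e$ edges, $w$ paths with two edges and $q$ cycles of length $4$. In $P$ there are $\binom{n-2}2$ cycles of length $4$ in which $a$ and $b$ are opposite, $2w$ that contain exactly one of $a,b$, and $q$ that contain neither. If $|a-b|=1$, then there are also $2e$ in which $a$ and $b$ are consecutive.

If $|a-b|\ne1$, then the total is at most $\binom{n-2}2+\frac94(n-2)<g(n)$.

If $|a-b|=1$, then the circle has radius $\sqrt3/2$, and a unit chord subtends the angle $\theta=\arccos(1/3)$. This is not a rational multiple of $\pi$, since $2\cos\theta$ is not an algebraic integer. So the graph on $X$ is a union of disjoint paths, and the total is at most
\[\binom{n-2}2+2(n-4)+2(n-3)=g(n).\]
Equality holds if and only if $X$ is a single path, that is, its points lie at angles $\theta,2\theta,\dots,(n-2)\theta$ from some initial direction.
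\end{proof}

For longer cycles we alternate between single points and circles, as in the constructions for paths in \cite{PSS,FK}. Let $k=2s\ge6$. Take distinct points $a_1,\dots,a_s$ with mutual distances less than $2$, and put $a_{s+1}=a_1$. For each $i$, choose $\lfloor n/s\rfloor-1$ new points on the circle $S(a_i)\cap S(a_{i+1})$. Selecting one point from each of these $s$ sets gives a $k$-cycle. Hence $c_k(n)\ge(n/s)^s-O(n^{s-1})$, which is the lower bound in Theorem~\ref{even}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{odd}]
Let $k=2s+3$ with $s\ge1$, and let $m=\lfloor n/k\rfloor$. Fix $a,b$ with $|a-b|=1$. For all $x\in S(a)$ and $y\in S(b)$ we have
\[|x-y|^2=|x-a|^2+|y-b|^2-|a-b|^2-2\langle x-b,y-a\rangle=1-2\langle x-b,y-a\rangle.\]
So $x$ and $y$ are neighbours exactly when $x-b$ is orthogonal to $y-a$.

The usual grid construction gives $m$ points and $m$ lines in the plane with $\Omega(m^{4/3})$ incidences. In homogeneous coordinates, these are two families of $m$ lines through the origin of $\R^3$ with $\Omega(m^{4/3})$ orthogonal pairs. Rotate them together so that no line is orthogonal to $a-b$. Translate the lines of the first family to pass through $b$. Each then meets $S(a)$ in one point other than $b$; let $X$ be the set of these points. In the same way, translate the second family to pass through $a$, and obtain $Y\subset S(b)\setminus\{a\}$. Then $e(X,Y)=\Omega(m^{4/3})$.

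Now let $a=a_0,a_1,\dots,a_s=b$ be equally spaced on the segment $ab$. For $1\le i\le s$, choose a set $V_i$ of $m$ new points on $S(a_{i-1})\cap S(a_i)$. We have used at most $n$ points. Any choice of $v_i\in V_i$ and of neighbours $x\in X$, $y\in Y$ gives the $k$-cycle $a_0v_1a_1\dots v_sa_syx$. There are $\Omega(m^{s+4/3})=\Omega(n^{k/2-1/6})$ such cycles.
\end{proof}

\section{Upper bounds}

In Section~\ref{poor} we treat sets with no point of very high degree. In Section~\ref{general} we put those points back and prove Theorems~\ref{even} and~\ref{odd}. In Section~\ref{exact} we prove Theorem~\ref{four}.

\subsection{Upper bound for sets without rich points}\label{poor}

We regard a pair $(P,Q)$ of finite sets as a bipartite graph whose edges are the pairs at distance $1$. A point of $P\cap Q$ gives one vertex on each side. Let $A(P,Q)$ be the $P\times Q$ adjacency matrix of this graph, and let $W(P,Q)$ be the sum of the squares of all its degrees. Further, let
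\[R(P,Q)=\sum_{q,q'\in Q}|P\cap S(q)\cap S(q')|^2.\]
This is the number of quadruples $(p,p',q,q')\in P^2\times Q^2$, repetitions allowed, in which both $p$ and $p'$ are adjacent to both $q$ and $q'$. In particular, $R(P,Q)=R(Q,P)$.

\begin{defi}
For a real $N\ge1$, the pair $(P,Q)$ is \emph{$N$-poor} if $|P|,|Q|\le N$ and all its degrees are at most $N^{4/5}$.
\end{defi}

\begin{prop}\label{saving}
There is an absolute constant $0<c<1/6$ such that every $N$-poor pair satisfies $R(P,Q)=O(N^{2-2c})$.
\end{prop}

The proof needs two lemmas.

\begin{lem}\label{norm}
If $(P,Q)$ is $N$-poor, then $\|A(P,Q)\|=O(N^{1/2-1/398+\eps})$ for every $\eps>0$. Consequently,
\begin{equation}\label{eW}
e(P,Q)=O\left(N^{3/2-1/400}\right)\quad\text{and}\quad W(P,Q)=O\left(N^{2-1/200}\right).
\end{equation}
\end{lem}

\begin{proof}
We first show that $e(X,Y)\le K\sqrt{|X||Y|}$ for all $X\subseteq P$ and $Y\subseteq Q$, with $K=O(N^{1/2-1/398+\eps/2})$. Put $x=|X|$, $y=|Y|$ and $e=e(X,Y)$. By symmetry we may assume that $x\ge y\ge1$.

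\medskip\noindent{\bf Case 1: $x\ge y^3$.} Then $e=O(x)$ by \eqref{spheres}. Also $e\le N^{4/5}y$, so $e=O(N^{2/5}\sqrt{xy})$.

\medskip\noindent{\bf Case 2: $x<y^3$ and $y\le N^{197/199}$.} By \eqref{spheres},
\[e/\sqrt{xy}=O\left((xy)^{1/4}\right)=O\left(N^{1/2-1/398}\right).\]

\noindent{\bf Case 3: $y>N^{197/199}$.} Split $X$ into at most $2x/y$ parts of size at most $y$, and apply \eqref{zahl} to the union of each part with $Y$. This gives
\[e/\sqrt{xy}=O\left(x^{1/2}y^{-1/394+\eps/2}\right)=O\left(N^{1/2-1/398+\eps/2}\right).\]

Now let $u$ be a non-negative unit vector indexed by $P$. Order its coordinates as $u_1\ge u_2\ge\cdots$, and put $u_{|P|+1}=0$. Then $u=\sum_i(u_i-u_{i+1})\mathbf 1_{X_i}$ for sets $X_i$ of size $i$, and
\[\sum_i(u_i-u_{i+1})\sqrt i=\sum_iu_i\left(\sqrt i-\sqrt{i-1}\right)\le\sum_i\frac{u_i}{\sqrt i}\le\sqrt{1+\ln N}.\]
Decomposing a non-negative unit vector $v$ indexed by $Q$ in the same way, we get $u^TAv\le K(1+\ln N)$ for $A=A(P,Q)$. Since $A$ is non-negative, this bounds $\|A\|$. Finally, \eqref{eW} follows from $e(P,Q)\le N\|A\|$ and $W(P,Q)\le2N\|A\|^2$.
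\end{proof}

\begin{lem}\label{split}
Let $P,Q\subset\R^3$ be finite and let $r\ge1$. Then there are $O(r^3)$ pairs $(P_i,Q_i)$, where the $P_i$ are disjoint subsets of $P$ of size at most $|P|/r^3$ and the $Q_i$ are subsets of $Q$ of size at most $|Q|/r$, such that
\[R(P,Q)=O\bigg(r\sum_iR(P_i,Q_i)+r^2W(P,Q)\bigg).\]
\end{lem}

\begin{proof}
Take a polynomial $f$ from Theorem~\ref{guth}, and let $1\le D=O(r)$ bound its degree. Let $P_i$ be the part of $P$ in the $i$-th cell, and let $Q_i$ be the set of those $q\in Q$ for which $S(q)$ meets that cell. Write $W=W(P,Q)$ and $t(q,q')=|P\cap S(q)\cap S(q')|$. Note that
\begin{equation}\label{firstmoment}
\sum_{q,q'\in Q}t(q,q')=\sum_{p\in P}\deg(p)^2\le W.
\end{equation}
The pairs with $q=q'$ or $t(q,q')\le1$ therefore contribute at most $2W$ to $R(P,Q)$. For every other pair, $\Gamma=S(q)\cap S(q')$ is a circle.

\medskip\noindent{\bf Case 1: $\Gamma\not\subset Z(f)$.} Then $\Gamma$ has at most $2D$ points on $Z(f)$, so it meets at most $2D$ cells. Let $t_0=|P\cap\Gamma\cap Z(f)|$, and let $t_i=|P_i\cap\Gamma|$ for $i\ge 1$. By the Cauchy--Schwarz inequality,
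\[t(q,q')^2\le(2D+1)\bigg(t_0^2+\sum_{i\ge1}t_i^2\bigg)\le(2D+1)\bigg(2D\,t(q,q')+\sum_{i\ge1}t_i^2\bigg).\]
If $t_i>0$ for some $i\ge1$, then $q,q'\in Q_i$. So by \eqref{firstmoment} the pairs of this case contribute at most $(2D+1)\big(2DW+\sum_iR(P_i,Q_i)\big)$.

\medskip\noindent{\bf Case 2: $\Gamma\subset Z(f)$.} Suppose first that $S(q)\not\subset Z(f)$. Stereographic projection from a point of $S(q)\setminus Z(f)$ turns the restriction of $f$, after clearing denominators, into a non-zero polynomial of degree at most $2D$ in two variables. Each circle in $S(q)\cap Z(f)$ gives a different irreducible quadratic factor of it, so there are at most $D$ such circles. Each lies on at most one other unit sphere. Hence $q$ has at most $D$ partners $q'$. As $t(q,q')\le\deg(q)$, these pairs contribute at most $DW$.

Every sphere contained in $Z(f)$ gives a quadratic factor of $f$, so at most $D$ points $q$ remain. Each contributes at most $\sum_{q'}\deg(q')^2\le W$. Thus the total in this case is at most $2DW$.
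\end{proof}

\begin{proof}[Proof of Proposition~\ref{saving}]
Put $\gamma=1/800$. We apply the following claim a bounded number of times.

\begin{cla}\label{step}
Let $(P,Q)$ be $N$-poor, and put $r=N^\gamma$ and $N'=N/r^4=N^{199/200}$. Then there is a family $\mathcal F$ of $O(r^6)$ pairs, each $N'$-poor, which together have at most $e(P,Q)$ edges and satisfy
\[R(P,Q)=O\bigg(r^2\sum_{(X,Y)\in\mathcal F}R(X,Y)+N^{2-\gamma}\bigg).\]
\end{cla}

\begin{proof}
First we delete all vertices of degree more than $N^{3/4}$. By Lemma~\ref{basic}(i), their degrees add up to $O(N)$. If $a\in P$ is such a vertex, then by Lemma~\ref{basic}(ii) the number of quadruples counted by $R(P,Q)$ that use $a$ is at most
\[2\sum_{p\in P}|Q\cap S(a)\cap S(p)|^2=O\left(\deg(a)N^{4/5}+N\right)=O\left(\deg(a)N^{4/5}\right).\]
The same holds for the deleted vertices of $Q$. So the deletion lowers $R$ by $O(N^{9/5})$.

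Apply Lemma~\ref{split} to what remains, obtaining pairs $(P_i,Q_i)$. Apply it again to each of them, with the two sides exchanged. Let $\mathcal F$ consist of the resulting $O(r^6)$ pairs. All their sides have size at most $N/r^4=N'$, and all their degrees are at most $N^{3/4}\le(N')^{4/5}$. Thus they are $N'$-poor.

After each of the two stages, our pairs are edge-disjoint subgraphs of $(P,Q)$. This gives the bound on the number of edges, and also $\sum_iW(P_i,Q_i)\le W(P,Q)$. Therefore
\[R(P,Q)=O\bigg(r^2\sum_{(X,Y)\in\mathcal F}R(X,Y)+r^3W(P,Q)+N^{9/5}\bigg).\]
By \eqref{eW} we have $r^3W(P,Q)=O(N^{3\gamma+2-4\gamma})=O(N^{2-\gamma})$.
\end{proof}

Let $N_j=N^{(199/200)^j}$ and $\rho_j=(N/N_j)^{1/4}$. Fix an integer $J$ for which $\eta=(199/200)^J$ is at most $1/1000$. Start with $\mathcal F_0=\{(P,Q)\}$, and obtain $\mathcal F_{j+1}$ by applying Claim~\ref{step}, with $N_j$ in place of $N$, to every member of $\mathcal F_j$. For $j\le J$ the family $\mathcal F_j$ consists of $O(\rho_j^6)$ pairs that are $N_j$-poor and together have at most $e(P,Q)$ edges. Moreover,
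\[R(P,Q)=O\bigg(\rho_J^2\sum_{(X,Y)\in\mathcal F_J}R(X,Y)+\sum_{j<J}\rho_j^2\cdot\rho_j^6N_j^{2-\gamma}\bigg).\]
Since $\rho_j^8N_j^2=N^2$, the second sum is $O(N^{2-\gamma\eta})$. In the first sum we use the trivial bound $R(X,Y)\le N_J^2\,e(X,Y)$. By \eqref{eW}, the first term is then at most
\[\rho_J^2N_J^2\,e(P,Q)=O\left(N^{1/2}N_J^{3/2}N^{3/2-1/400}\right)=O\left(N^{2-1/1000}\right).\]
The proposition follows with $c=\gamma\eta/2$.
\end{proof}

\subsection{Upper bound for $k\ge5$}\label{general}

Fix a set $P$ of $n$ points in $\R^3$, and let $d_p$ be the degree of $p$ in its unit distance graph. Call $p$ \emph{rich} if $d_p>n^{4/5}$. Let $H$ be the set of rich points, and let $V=P\setminus H$. By Lemma~\ref{basic}(i),
\begin{equation}\label{rich}
\sum_{a\in H}d_a=O(n)\quad\text{and hence}\quad|H|=O\left(n^{1/5}\right).
\end{equation}
We say that a cycle is \emph{alternating} if its vertices lie alternately in $H$ and in $V$, and each of its vertices in $V$ has exactly two neighbours in $H$. The next proposition also covers $k=4$, for use in Section~\ref{exact}.

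\begin{prop}\label{structure}
For fixed $k\ge4$, the number of $k$-cycles in $P$ that are not alternating is
\[O\left(n^{k/2-1/6}+n^{k/2-(k-4)/398-c}\right).\]
\end{prop}

\begin{proof}
Let $A=A(V,V)$ and $B=A(H,V)$. The pair $(V,V)$ is $n$-poor, the matrix $A$ is symmetric, and $\tr A^4=R(V,V)$. By Proposition~\ref{saving}, and by Lemma~\ref{norm} with $\eps=c/k$, the number of $k$-cycles inside $V$ is at most
\[\tr A^k\le\|A\|^{k-4}\tr A^4=O\left(n^{k/2-(k-4)/398-c}\right).\]

Any other cycle is cut into segments by its rich vertices. To count these segments, put $M_1=A(H,H)$ and $M_j=BA^{j-2}B^T$ for $j\ge2$. The entry $(a,b)$ of $M_j$ is the number of walks of length $j$ from $a$ to $b$ whose inner vertices all lie in $V$. We show that
\begin{equation}\label{segments}
\|M_2\|_F=O(n)\qquad\text{and}\qquad\|M_j\|_F=O\left(n^{j/2-1/6}\right)\ \text{ for }j\ne2,\ j\le k.
\end{equation}

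\noindent{\bf Case $j=1$.} By \eqref{rich}, $\|M_1\|_F\le|H|=O(n^{1/5})$.

\medskip\noindent{\bf Case $j=2$.} For $v\in V$, let $h_v$ be the number of its neighbours in $H$. The entries of $M_2$ add up to $\sum_vh_v^2$. Three points have at most two common neighbours, so
\begin{equation}\label{three}
\sum_{v:\,h_v\ge3}h_v^2\le9\sum_v\binom{h_v}3\le18\binom{|H|}3=O\left(n^{3/5}\right).
\end{equation}
The other points of $V$ contribute at most $4n$.

\medskip\noindent{\bf Case $j=3$.} By Lemma~\ref{basic}(iii), the entry $(a,b)$ of $M_3$ is $O((d_ad_b)^{2/3}+d_a+d_b)$. Hence, by \eqref{rich},
\[\|M_3\|_F=O\bigg(\sum_{a\in H}d_a^{4/3}+|H|^{1/2}\sum_{a\in H}d_a\bigg)=O\left(n^{4/3}\right).\]

\noindent{\bf Case $j\ge4$.} Let $L=AB^T$. Its entry $(v,a)$ is $|V\cap S(a)\cap S(v)|$, which is at most $n^{4/5}$. Applying Lemma~\ref{basic}(ii) to each column, we get
\[\|L\|_F^2=O\bigg(\sum_{a\in H}\left(d_an^{4/5}+n\right)\bigg)=O\left(n^{9/5}\right).\]
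We have $M_j=L^TA^{j-4}L$ and $\|A\|=O(n^{1/2})$, so
\begin{equation}\label{long}
\max\{\|M_j\|_F,\tr M_j\}\le\|L\|_F^2\,\|A\|^{j-4}=O\left(n^{j/2-1/5}\right).
\end{equation}
This completes the proof of \eqref{segments}.

\medskip
The number of $k$-cycles whose consecutive segments have lengths $j_1,\dots,j_t$ is at most $\tr(M_{j_1}\cdots M_{j_t})$. Here $j_1+\dots+j_t=k$, so there are $O(1)$ such sequences. Unless every $j_i$ equals $2$, the trace is $O(n^{k/2-1/6})$. For $t=1$ this follows from \eqref{long}, and for $t\ge2$ from \eqref{trace} and \eqref{segments}.

Finally, suppose that all segments have length $2$, but the cycle is not alternating. Then it passes through some $v\in V$ with $h_v\ge3$. Let $M_2'$ be the part of $M_2$ that counts walks through such points. By \eqref{three} we have $\|M_2'\|_F=O(n^{3/5})$. So the number of these cycles is at most $\tr(M_2'M_2^{k/2-1})=O(n^{k/2-2/5})$.
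\end{proof}

For distinct $a,b\in H$, let $w(ab)$ be the number of points of $V$ whose neighbours in $H$ are exactly $a$ and $b$. These weights on the unordered pairs of $H$ add up to at most $n$.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{even} and~\ref{odd}]
An odd cycle is never alternating, so the upper bound in Theorem~\ref{odd} follows from Proposition~\ref{structure}. For $k\ge71$ we have $(k-4)/398>1/6$, and the first term dominates.

For $k=2s\ge6$, the number of alternating $k$-cycles is $\sum_C\prod_{e\in E(C)}w(e)$, where $C$ runs over the $s$-cycles of the complete graph on $H$. By Theorem~\ref{weights} this is at most $(n/s)^s$. By Proposition~\ref{structure} there are $O(n^{s-c})$ other $k$-cycles.
\end{proof}

\subsection{Upper bound for $k=4$}\label{exact}

We pass from an asymptotic bound to an exact one by a stability argument, as Swanepoel \cite{Sw} did for unit distances in higher dimensions.

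\begin{proof}[Proof of Theorem~\ref{four}]
By Proposition~\ref{structure}, the number of $4$-cycles in any set $P$ of $n$ points is at most
\begin{equation}\label{asymptotic}
\sum_{ab}\binom{w(ab)}2+O\left(n^{2-c}\right)\le\frac n2\max_{ab}w(ab)+O\left(n^{2-c}\right),
\end{equation}
where the maximum is $0$ if $|H|<2$. In particular, $c_4(m)=O(m^2)$ for all $m$.

Now let $n$ be large, and suppose that $P$ spans at least $g(n)$ cycles of length $4$. By \eqref{asymptotic}, there are $a,b\in P$ with $n-O(n^{1-c})$ common neighbours in $P$. Put
\[X=P\cap S(a)\cap S(b),\qquad Y=P\setminus(X\cup\{a,b\}),\qquad m=|Y|=O\left(n^{1-c}\right).\]
By Lemma~\ref{onecircle}, it suffices to show that $m=0$. Suppose that $m\ge1$. We claim that only $O(m^2)$ cycles of length $4$ meet $Y$.

Every point other than $a$ and $b$ has at most two neighbours in $X$. Let $U$ consist of $a$, $b$, the points of $Y$ and their neighbours in $X$. Then $|U|\le3m+2$, so $U$ spans $O(m^2)$ cycles of length $4$.

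Consider a cycle $ypxq$ with $y\in Y$ that is not contained in $U$. All neighbours of $y$ in $P$ belong to $U$, so $x\in X\setminus U$. Then $x$ has no neighbour in $Y$, and hence $p,q\in X\cup\{a,b\}$. The point $y$ is not adjacent to both $a$ and $b$, so we may assume that $p\in X$. Given $y$, there are at most two choices for $p$, then at most two for $x$, and at most three for $q$. So there are $O(m)$ such cycles, which proves the claim.

Applying Lemma~\ref{onecircle} to $P\setminus Y$, we see that the number of $4$-cycles in $P$ is at most
\[g(n-m)+O(m^2)\le g(n)-mn+O(m^2).\]
Since $1\le m=O(n^{1-c})$, this is less than $g(n)$ for large $n$, a contradiction.
\end{proof}

\section{Concluding remarks}

For every odd $k\ge5$, the proof of Proposition~\ref{structure} shows that $O(n^{k/2-1/6})$ cycles of length $k$ pass through a rich point. The restriction $k\ge71$ comes only from the other cycles, through the exponent in Lemma~\ref{norm}, and better bounds on $u_3(n)$ would relax it. For instance, suppose that $u_3(n)=O(n^{4/3+\eps})$ for every $\eps>0$. Then the proof of that lemma, with $N^{3/5}$ in place of $N^{197/199}$, gives $\|A(P,Q)\|=O(N^{2/5+\eps})$, and the sharp bound follows for all odd $k\ge7$. It would be good to avoid such an assumption.

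\begin{pro}
Does $c_k(n)=O(n^{k/2-1/6})$ hold for all odd $k\ge5$? In particular, is $c_5(n)=O(n^{7/3})$?
\end{pro}

Proposition~\ref{structure} could also be the first step towards exact results for longer even cycles. There the lower order terms involve several circles, and the unit distances between them would have to be understood.

\begin{pro}
Determine $c_k(n)$ exactly for even $k\ge6$ and large $n$.
\end{pro}

\begin{thebibliography}{99}

\bibitem{AS} P.~K. Agarwal and M.~Sharir, \emph{The number of congruent simplices in a point set}, Discrete Comput. Geom. \textbf{28} (2002), 123--150.

\bibitem{CEGSW} K.~L. Clarkson, H.~Edelsbrunner, L.~J. Guibas, M.~Sharir, and E.~Welzl, \emph{Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput. Geom. \textbf{5} (1990), 99--160.

\bibitem{CM} C.~Cox and R.~R. Martin, \emph{Counting paths, cycles, and blow-ups in planar graphs}, J. Graph Theory \textbf{101} (2022), 521--558.

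\bibitem{CDW} A.~Cushman, C.~Demeter, and S.~Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, 2026, arXiv:2608.12316.

\bibitem{Er} P.~Erd\H os, \emph{On sets of distances of $n$ points in Euclidean space}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{5} (1960), 165--169.

\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk, and J.~Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{FK} N.~Frankl and A.~Kupavskii, \emph{Almost sharp bounds on the number of discrete chains in the plane}, 2019, arXiv:1912.00224.

\bibitem{FW} N.~Frankl and D.~Woodruff, \emph{On some non-rigid unit distance patterns}, 2022, arXiv:2202.02919.

\bibitem{Gu} L.~Guth, \emph{Polynomial partitioning for a set of varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 459--469.

\bibitem{HS} S.~L. Hakimi and E.~F. Schmeichel, \emph{On the number of cycles of length $k$ in a maximal planar graph}, J. Graph Theory \textbf{3} (1979), 69--86.

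\bibitem{JW} Y.~Jing and S.~Wu, \emph{Near diagonal additive energy bound for points on algebraic surfaces}, 2026, arXiv:2608.14467.

\bibitem{KMSS} H.~Kaplan, J.~Matou\v sek, Z.~Safernov\'a, and M.~Sharir, \emph{Unit distances in three dimensions}, Combin. Probab. Comput. \textbf{21} (2012), 597--610.

\bibitem{Lv} Z.~Lv, E.~Gy\H ori, Z.~He, N.~Salia, C.~Tompkins, and X.~Zhu, \emph{The maximum number of copies of an even cycle in a planar graph}, J. Combin. Theory Ser. B \textbf{167} (2024), 15--22; arXiv:2205.15810.

\bibitem{PSS} E.~A. Palsson, S.~Senger, and A.~Sheffer, \emph{On the number of discrete chains}, 2019, arXiv:1902.08259.

\bibitem{Sw} K.~J. Swanepoel, \emph{Unit distances and diameters in Euclidean spaces}, Discrete Comput. Geom. \textbf{41} (2009), 1--27.

\bibitem{Za13} J.~Zahl, \emph{An improved bound on the number of point-surface incidences in three dimensions}, Contrib. Discrete Math. \textbf{8} (2013), 100--121.

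\bibitem{Za19} J.~Zahl, \emph{Breaking the $3/2$ barrier for unit distances in three dimensions}, Int. Math. Res. Not. \textbf{2019} (2019), no.~20, 6235--6284.

\end{thebibliography}

\end{document}
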